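\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\TV}{\mathcal{TV}}
\newcommand{\TVN}{\mathcal{TV}_{\mathcal N}}
\newcommand{\AN}{\mathcal A_{\mathcal N}}
\newcommand{\BN}{\mathcal B_{\mathcal N}}
\newcommand{\Af}{\mathcal A_f}
\newcommand{\dv}{\operatorname{div}_0}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ntr}{(X\cdot\nu_\Omega)^-}

\begin{document}

\title[Total variation flow via the Hahn--Banach theorem]{\bf The total variation flow in metric measure spaces via the Hahn--Banach theorem}
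\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of G\'orny and Maz\'on on the Neumann and Dirichlet problems for the total variation flow in metric measure spaces. In each problem, the vector field which represents a subgradient is obtained, together with its normal trace, from one application of the Hahn--Banach theorem. Existence and uniqueness follow for weak solutions and, in the Neumann problem, for entropy solutions with $L^1$ data. We include proofs of the required Gauss--Green formula and of the lower semicontinuity of the Dirichlet functional.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The total variation flow
\[
u_t=\operatorname{div}\bigg(\frac{Du}{|Du|}\bigg)\qquad\text{in }(0,T)\times\Omega
\]
goes back to the image restoration model of Rudin, Osher and Fatemi \cite{ROF}. In Euclidean domains it was solved by Andreu, Ballester, Caselles and Maz\'on (\cite{ABCM1,ABCM2}, see also \cite{ACM}). They interpret the quotient $Du/|Du|$ as a vector field $X$ with $\|X\|_\infty\le1$ whose Anzellotti pairing \cite{Anz} with $Du$ equals $|Du|$. The relation between this notion and that of variational solutions is studied in \cite{KS}.

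In metric measure spaces, variational solutions were constructed in \cite{BCP}. The description by vector fields is due to G\'orny and Maz\'on \cite{GM}, who work with the differential structure of Gigli \cite{Gig}. Their main result, \cite[Theorems 3.3 and 4.3]{GM}, identifies the subdifferential of the total variation under Neumann and Dirichlet boundary conditions. They define a candidate operator, show that it is contained in the subdifferential, and prove that it is maximal by solving the resolvent equation. The last step uses Fenchel--Rockafellar duality: one computes an adjoint operator and three convex conjugates, solves a relaxed minimisation problem, and passes to the limit in approximate optimality conditions along a sequence with prescribed trace. The same scheme is used in \cite{GMp} and in the later paper \cite{GMd}.

Our aim is to prove the same result directly. If $v$ is a subgradient of the total variation, then
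\[
\bigg|\int_\Omega vw\,d\nu\bigg|\le\int_\Omega|dw|\,d\nu
\]
for Sobolev functions $w$. Hence $dw\mapsto\int_\Omega vw\,d\nu$ is a linear functional of norm at most one, and any norm-preserving extension of it is the required vector field. For a Dirichlet datum $f$ we add one real variable $t$ and extend a functional defined on the pairs $(dw,T_\Omega w-tf)$, where $T_\Omega$ is the trace. The two components of the extension are the vector field and its normal trace. No resolvent equation or auxiliary variational problem has to be solved.

The argument also needs less preparation. The proofs in \cite{GM} rely on \cite{GMp,GMa} for a trace-preserving approximation, a chain rule for pairings, a Gauss--Green formula for BV functions, and the lower semicontinuity of the Dirichlet functional. We do not need the first two. We prove the other two from the density of Lipschitz functions and the boundedness of the trace. In particular, nothing is assumed about the exterior of $\Omega$, and $\Omega$ need not be a regular domain in the sense of \cite{BCM}.

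Several of the ideas are known. Solving $-\operatorname{div}X=v$ by the Hahn--Banach theorem is classical (see for instance \cite{BoBr}), and Di Marino \cite{DM} and Gigli \cite{Gig} construct derivations and vector fields on metric measure spaces in this way, without boundary conditions. Homogenisation by an extra variable is a standard device of convex analysis. Lemma \ref{lem:trace} and its cut-off proof follow \cite[Proposition 7.1]{KLLS}, the bound on the pairing is obtained as in \cite{Anz,GMp}, and the inequality in Lemma \ref{lem:BC} is the criterion of B\'enilan and Crandall \cite{BC}. Proving lower semicontinuity by extension across the boundary is also classical; see \cite{HKLL,GMa} for the metric case. Our contribution is to put these ideas together into a proof which covers all boundary data in $L^1$, and to compute the variation of the extension without the fine theory of BV functions.

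The paper is organised as follows. Section \ref{sec:prel} fixes the setting and proves the Gauss--Green formula. Section \ref{sec:N} treats the Neumann problem, first for $L^2$ and then for $L^1$ initial data. Section \ref{sec:D}, which is independent of the results of Section \ref{sec:N}, treats the Dirichlet problem. The main results are Theorems \ref{thm:N} and \ref{thm:D}. Two details in the statements of \cite{GM} about the time derivative need a correction, which is explained in Remark \ref{rem:time}.

\section{Preliminaries}\label{sec:prel}

\subsection{Sobolev and BV spaces}

Throughout, $(\X,d,\nu)$ is a complete and separable metric space with a doubling measure, supporting a weak $(1,1)$-Poincar\'e inequality, and $\mathcal H$ is the codimension one Hausdorff measure. The set $\Omega\subset\X$ is open and bounded, supports a weak $(1,1)$-Poincar\'e inequality, and for $0<\rho<\operatorname{diam}\Omega$ satisfies
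\begin{align*}
\nu(B(x,\rho))&\le C\,\nu(B(x,\rho)\cap\Omega)&&\text{for $\mathcal H$-a.e. }x\in\partial\Omega,\\
C^{-1}\frac{\nu(B(x,\rho))}{\rho}&\le\mathcal H(B(x,\rho)\cap\partial\Omega)\le C\,\frac{\nu(B(x,\rho))}{\rho}&&\text{for all }x\in\partial\Omega.
\end{align*}
These standing assumptions are among those of \cite[Theorems 3.3 and 4.3]{GM}.

We write $W^{1,1}(\Omega)$ for the Newtonian space and $|dw|$ for the minimal $1$-weak upper gradient of $w$; see \cite{BB}. For an open set $U\subset\X$ and $u\in L^1(U,\nu)$, the total variation is
\begin{equation}\label{eq:TV}
|Du|_\nu(U)=\inf\bigg\{\liminf_{n\to\infty}\int_U|du_n|\,d\nu:\ u_n\in\Lip_{\rm loc}(U),\ u_n\to u\text{ in }L^1(U,\nu)\bigg\}.
\end{equation}
It is lower semicontinuous in $L^1(U,\nu)$, and it is a seminorm on the space $BV(U)$ where it is finite. For $u\in BV(U)$, the set function $|Du|_\nu$ extends to a finite Radon measure on $U$ \cite{Mir}. If $u_n\to u$ as in \eqref{eq:TV} and $\int_U|du_n|\,d\nu\to|Du|_\nu(U)$, then \eqref{eq:TV} on open subsets of $U$ and the portmanteau theorem give
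\begin{equation}\label{eq:narrow}
\int_U\psi\,|du_n|\,d\nu\to\int_U\psi\,d|Du|_\nu\qquad\text{for all bounded continuous }\psi.
\end{equation}
Multiplying such sequences by a bounded Lipschitz function $g$, we get the usual Leibniz inequality between measures,
\begin{equation}\label{eq:leibniz}
|D(gu)|_\nu\le|g|\,|Du|_\nu+|u|\,|dg|\,\nu.
\end{equation}

Since $\partial\Omega$ is compact, $\mathcal H(\partial\Omega)<\infty$. Hence $\nu(\partial\Omega)=0$ and $\Omega$ has finite perimeter. The perimeter measure
\[
\sigma:=|D\chi_\Omega|_\nu
\]
is concentrated on $\partial\Omega$, and $\sigma\le C\mathcal H$ by \cite[Theorem 5.3]{Amb}. The trace $T_\Omega u(x)$ at $x\in\partial\Omega$ is the number for which the mean of $|u-T_\Omega u(x)|$ over $\Omega\cap B(x,\rho)$ tends to zero with $\rho$. It commutes with multiplication by Lipschitz functions and with composition with Lipschitz maps of $\R$. The density condition makes $\nu$ doubling on $\Omega$, and we use the following two known facts.
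\begin{itemize}
\item[(F1)] $\Lip(\overline\Omega)$ is dense in $W^{1,1}(\Omega)$ \cite[Theorem 5.1]{BB}. In particular, $|Dw|_\nu(\Omega)\le\int_\Omega|dw|\,d\nu$ for $w\in W^{1,1}(\Omega)$.
\item[(F2)] Every $u\in BV(\Omega)$ has a trace $\mathcal H$-a.e. on $\partial\Omega$, and \cite[Theorem 5.5]{LS}
\[
\int_{\partial\Omega}|T_\Omega u|\,d\sigma\le C\big(\|u\|_{L^1(\Omega,\nu)}+|Du|_\nu(\Omega)\big).
\]
\end{itemize}

Set $BV^s=BV(\Omega)\cap L^s(\Omega,\nu)$, and let $T_ku=\max\{-k,\min\{u,k\}\}$ for $k>0$. A \emph{recovery sequence} for $u\in BV^2$ is a sequence $g_n\in\Lip(\overline\Omega)$ such that
\[
g_n\to u\text{ in }L^2(\Omega,\nu),\qquad\int_\Omega|dg_n|\,d\nu\to|Du|_\nu(\Omega),\qquad\|g_n\|_\infty\le\|u\|_\infty\le\infty.
\]

\begin{lemma}\label{lem:trace}
Every $u\in BV^2$ has a recovery sequence, and every recovery sequence converges to $T_\Omega u$ in $L^1(\partial\Omega,\sigma)$.
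\end{lemma}

\begin{proof}
By (F1), the infimum in \eqref{eq:TV} is attained by a sequence in $\Lip(\overline\Omega)$. If $u$ is bounded, truncate this sequence at height $\|u\|_\infty$. Otherwise, apply this to $T_ku$ and take a diagonal sequence, noting that $|DT_ku|_\nu(\Omega)\le|Du|_\nu(\Omega)$.

Let $\varphi\in\Lip_c(\Omega)$ with $0\le\varphi\le1$. The function $(1-\varphi)(g_n-u)$ has trace $g_n-T_\Omega u$. So (F2), \eqref{eq:leibniz} and \eqref{eq:narrow} give
\[
\limsup_{n\to\infty}\int_{\partial\Omega}|g_n-T_\Omega u|\,d\sigma\le2C\int_\Omega(1-\varphi)\,d|Du|_\nu.
\]
The right-hand side tends to zero as $\varphi\uparrow1$.
\end{proof}

\subsection{The differential structure}

Let $L^1(T^*\Omega)$ be the cotangent module and $L^\infty(T\Omega)$ its dual module, whose elements are called vector fields. As in \cite{GM}, they are constructed on $\overline\Omega$, which has the same Sobolev space as $\Omega$. We need only their basic properties; see \cite[Sections 1.2 and 2.2]{Gig}, and \cite{BCM}, \cite[Section 4.1]{AILP} for general exponents.

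The differential $d:W^{1,1}(\Omega)\to L^1(T^*\Omega)$ is linear, and the pointwise norm of $dw$ is $|dw|$, so that $\|dw\|=\int_\Omega|dw|\,d\nu$. On Lipschitz functions it obeys the Leibniz rule and the chain rule $d(p(g))=p'(g)\,dg$ for piecewise $C^1$ maps $p$, the values of $p'$ at the corners being irrelevant. A vector field $X$ acts on $\omega\in L^1(T^*\Omega)$ with $|\omega(X)|\le\|X\|_\infty|\omega|$, and the pairing $\int_\Omega\omega(X)\,d\nu$ identifies $L^\infty(T\Omega)$ isometrically with the Banach dual of $L^1(T^*\Omega)$.

From now on, $(r,s)$ is either $(2,2)$ or $(1,\infty)$. A vector field $X$ belongs to $\mathcal D_0^{\infty,r}(\Omega)$ if there is a function $\dv X\in L^r(\Omega,\nu)$ such that
\[
\int_\Omega w\,\dv X\,d\nu=-\int_\Omega dw(X)\,d\nu
\]
for all $w\in W^{1,1}(\Omega)\cap L^s(\Omega,\nu)$ with zero trace.

The next lemma is used only for complete accretivity and for entropy solutions.

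\begin{lemma}\label{lem:BC}
Let $p:\R\to\R$ be piecewise $C^1$, with $p(0)=0$ and $0\le p'\le1$. If $u_1,u_2\in BV^2$ and $z=p(u_1-u_2)$, then
\[
|D(u_1-z)|_\nu(\Omega)+|D(u_2+z)|_\nu(\Omega)\le|Du_1|_\nu(\Omega)+|Du_2|_\nu(\Omega).
\]
\end{lemma}

\begin{proof}
For Lipschitz $u_1,u_2$ and $\theta=p'(u_1-u_2)\in[0,1]$ we have
\[
d(u_1-z)=(1-\theta)\,du_1+\theta\,du_2,\qquad d(u_2+z)=\theta\,du_1+(1-\theta)\,du_2.
\]
Hence $|d(u_1-z)|+|d(u_2+z)|\le|du_1|+|du_2|$. In general, apply this to recovery sequences and use \eqref{eq:TV}.
\end{proof}

Recall from \cite{BC} that an operator $A\subset L^1(\Omega,\nu)\times L^1(\Omega,\nu)$ is completely accretive if and only if
\begin{equation}\label{eq:CA}
\int_\Omega(v_1-v_2)\,p(u_1-u_2)\,d\nu\ge0\qquad\text{for all }(u_i,v_i)\in A,\ p\in P_0.
\end{equation}
Here $P_0$ consists of the smooth $p$ which vanish near $0$ and for which $0\le p'\le1$ and $p'$ has compact support. Such an operator is $m$-completely accretive in $L^r(\Omega,\nu)$ if it acts in this space and $I+A$ is onto.

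\subsection{Anzellotti pairings and the Gauss--Green formula}

Let $X\in\mathcal D_0^{\infty,r}(\Omega)$ and $u\in BV^s$. Their pairing is defined by
\[
\langle(X,Du),\varphi\rangle=-\int_\Omega u\,d\varphi(X)\,d\nu-\int_\Omega u\varphi\,\dv X\,d\nu,\qquad\varphi\in\Lip_c(\Omega).
\]
We say that $X$ has \emph{normal trace} $\ntr=h\in L^\infty(\partial\Omega,\sigma)$ if
\begin{equation}\label{eq:normal}
-\int_\Omega g\,\dv X\,d\nu=\int_\Omega dg(X)\,d\nu+\int_{\partial\Omega}hg\,d\sigma\qquad\text{for all }g\in\Lip(\overline\Omega).
\end{equation}
This determines $h$, because Lipschitz functions are dense in $L^1(\partial\Omega,\sigma)$. It is the identity which defines the normal trace used in \cite{GM}. On regular domains such an $h$ always exists \cite{BCM,GMa}, but we shall not need this. Whenever we impose a condition on $\ntr$, its existence is part of the condition.

\begin{proposition}\label{prop:green}
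The pairing $(X,Du)$ is a Radon measure with $|(X,Du)|\le\|X\|_\infty|Du|_\nu$. If $X$ has normal trace $h$, then
\begin{equation}\label{eq:green}
-\int_\Omega u\,\dv X\,d\nu=\int_\Omega(X,Du)+\int_{\partial\Omega}h\,T_\Omega u\,d\sigma.
\end{equation}
\end{proposition}

\begin{proof}
Let $g_n$ be a recovery sequence for $u$ and let $\varphi\in\Lip_c(\Omega)$. Testing the divergence with $g_n\varphi$, we get
\[
\int_\Omega\varphi\,dg_n(X)\,d\nu=\langle(X,Dg_n),\varphi\rangle\to\langle(X,Du),\varphi\rangle;
\]
for $r=1$ the convergence uses the uniform bound on $g_n$. By \eqref{eq:narrow}, the modulus of the limit is at most $\|X\|_\infty\int_\Omega|\varphi|\,d|Du|_\nu$, which proves the first claim. For $0\le\varphi\le1$ it also follows that
\[
\limsup_{n\to\infty}\bigg|\int_\Omega dg_n(X)\,d\nu-\int_\Omega(X,Du)\bigg|\le2\|X\|_\infty\int_\Omega(1-\varphi)\,d|Du|_\nu.
\]
Letting $\varphi\uparrow1$, we see that the left-hand side is zero. By this and Lemma \ref{lem:trace}, \eqref{eq:green} is the limit of \eqref{eq:normal} with $g=g_n$.
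\end{proof}

\section{The Neumann Problem}\label{sec:N}

We first consider the problem
\begin{equation}\label{eq:N}
\left\{\begin{array}{ll}
u_t=\operatorname{div}\big(\frac{Du}{|Du|_\nu}\big)&\text{in }(0,T)\times\Omega,\\[4pt]
\frac{Du}{|Du|_\nu}\cdot\nu_\Omega=0&\text{on }(0,T)\times\partial\Omega,\\[4pt]
u(0)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}

\subsection{Weak solutions}

The energy is the convex and lower semicontinuous functional $\TVN(u)=|Du|_\nu(\Omega)$ on $L^2(\Omega,\nu)$. Its effective domain is $BV^2$.

\begin{definition}
We write $(u,v)\in\AN$ if $u\in BV^2$, $v\in L^2(\Omega,\nu)$, and some $X\in\mathcal D_0^{\infty,2}(\Omega)$ satisfies
\begin{equation}\label{eq:field}
\|X\|_\infty\le1,\qquad-\dv X=v,\qquad\ntr=0,
\end{equation}
together with $(X,Du)=|Du|_\nu$ as measures.
\end{definition}

\begin{lemma}\label{lem:HB}
Let $v\in L^r(\Omega,\nu)$. There is $X\in\mathcal D_0^{\infty,r}(\Omega)$ satisfying \eqref{eq:field} if and only if
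\begin{equation}\label{eq:polar}
\int_\Omega vw\,d\nu\le|Dw|_\nu(\Omega)\qquad\text{for all }w\in BV^s.
\end{equation}
For any such $X$, a function $w$ gives equality in \eqref{eq:polar} if and only if $(X,Dw)=|Dw|_\nu$.
\end{lemma}

\begin{proof}
If $X$ satisfies \eqref{eq:field}, then by Proposition \ref{prop:green} the measure $|Dw|_\nu-(X,Dw)$ is nonnegative and has mass $|Dw|_\nu(\Omega)-\int_\Omega vw\,d\nu$. This gives \eqref{eq:polar} and the last assertion.

Conversely, \eqref{eq:polar} and (F1) give $|\int_\Omega vw\,d\nu|\le\|dw\|$ for $w\in W^{1,1}(\Omega)\cap L^s(\Omega,\nu)$. Thus $dw\mapsto\int_\Omega vw\,d\nu$ is a well-defined linear functional of norm at most one on a subspace of $L^1(T^*\Omega)$. By the Hahn--Banach theorem, there is a vector field $X$ with $\|X\|_\infty\le1$ and
\[
\int_\Omega vw\,d\nu=\int_\Omega dw(X)\,d\nu\qquad\text{for all such }w.
\]
Taking $w$ with zero trace gives $-\dv X=v$. Taking $w\in\Lip(\overline\Omega)$ then gives $\ntr=0$.
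\end{proof}

\begin{theorem}\label{thm:N}
We have $\partial\TVN=\AN$, and $D(\AN)$ is dense in $L^2(\Omega,\nu)$.
\end{theorem}

\begin{proof}
By definition, $v\in\partial\TVN(u)$ means that $u\in BV^2$ and
\begin{equation}\label{eq:sub}
\int_\Omega v(w-u)\,d\nu\le|Dw|_\nu(\Omega)-|Du|_\nu(\Omega)\qquad\text{for all }w\in BV^2.
\end{equation}
The choices $w=0$ and $w=2u$ show that \eqref{eq:sub} is equivalent to \eqref{eq:polar} with equality at $w=u$. By Lemma \ref{lem:HB}, this says that $(u,v)\in\AN$. Finally, the domain of the subdifferential of a proper, convex and lower semicontinuous functional is dense in its effective domain \cite[Proposition 2.11]{Br}, and $BV^2$ is dense in $L^2(\Omega,\nu)$.
\end{proof}

For an operator $A$ in a Banach space $E$, a \emph{strong solution} of $u'+Au\ni0$, $u(0)=u_0$, is a function $u\in C([0,T];E)\cap W^{1,1}_{\rm loc}((0,T];E)$ with $u(0)=u_0$ and $(u(t),-u'(t))\in A$ for a.e.\ $t$. Let $\Phi$ be a proper, convex and lower semicontinuous functional on a Hilbert space $E$, with dense domain, and let $A=\partial\Phi$. The Brezis--K\=omura theorem \cite[Chapter III]{Br} states that there is a unique strong solution for every $u_0\in E$, and that it lies in $W^{1,2}(0,T;E)$ if $\Phi(u_0)<\infty$.

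\begin{definition}
A \emph{weak solution} of \eqref{eq:N} is a strong solution of $u'+\AN u\ni0$, $u(0)=u_0$, in $L^2(\Omega,\nu)$.
\end{definition}

Theorem \ref{thm:N} therefore yields the following result.

\begin{theorem}
For every $u_0\in L^2(\Omega,\nu)$ and $T>0$, problem \eqref{eq:N} has exactly one weak solution.
\end{theorem}

\subsection{Entropy solutions}

For $L^1$ data, the condition on the pairing is imposed on the truncations of $u$.

\begin{definition}\label{def:B}
We write $(u,v)\in\BN$ if $u,v\in L^1(\Omega,\nu)$, $T_ku\in BV(\Omega)$ for all $k>0$, and some $X\in\mathcal D_0^{\infty,1}(\Omega)$ satisfies \eqref{eq:field} and $(X,DT_ku)=|DT_ku|_\nu$ for all $k>0$.
\end{definition}

Apply Lemma \ref{lem:HB} with $(r,s)=(1,\infty)$, as in the proof of Theorem \ref{thm:N}. It shows that the existence of such an $X$ is equivalent to
\begin{equation}\label{eq:ent}
\int_\Omega v(w-T_ku)\,d\nu\le|Dw|_\nu(\Omega)-|DT_ku|_\nu(\Omega)\qquad\text{for all }w\in BV^\infty,\ k>0.
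\end{equation}
The definition in \cite{GM} asks for this inequality with $\int_\Omega(X,Dw)$ in place of $|Dw|_\nu(\Omega)$, for some $X$ with $\|X\|_\infty\le1$ and $-\dv X=v$. By Proposition \ref{prop:green}, that condition follows from Definition \ref{def:B} and implies \eqref{eq:ent}, so it defines the same operator.

\begin{theorem}\label{thm:B}
The operator $\BN$ extends $\AN$. It is $m$-completely accretive in $L^1(\Omega,\nu)$, densely defined, and homogeneous of degree zero.
\end{theorem}

\begin{proof}
Let $(u,v)\in\AN$. Lemma \ref{lem:BC} with $u_1=u$, $u_2=0$ and $p=T_k$ gives $|D(u-T_ku)|_\nu(\Omega)\le|Du|_\nu(\Omega)-|DT_ku|_\nu(\Omega)$. Hence, testing \eqref{eq:sub} with $w+u-T_ku$, we obtain \eqref{eq:ent}. So $\AN\subset\BN$, and $D(\BN)$ is dense.

Let $(u_i,v_i)\in\BN$, $p\in P_0$ and $z_k=p(T_ku_1-T_ku_2)$. Test the two inequalities \eqref{eq:ent} with $T_ku_1-z_k$ and $T_ku_2+z_k$ respectively, and add them. Lemma \ref{lem:BC} gives $\int_\Omega(v_1-v_2)z_k\,d\nu\ge0$. Since $p$ is bounded, letting $k\to\infty$ proves \eqref{eq:CA}.

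By lower semicontinuity of the total variation, \eqref{eq:ent} is preserved when $u$ and $v$ converge in $L^1(\Omega,\nu)$. Thus $\BN$ is closed and accretive, so the range of $I+\BN$ is closed. It contains the range of $I+\partial\TVN$, which is $L^2(\Omega,\nu)$, and so it is all of $L^1(\Omega,\nu)$.

Finally, if $(u,v)\in\BN$ and $\lambda\ge0$, then $(\lambda u,v)\in\BN$ with the same vector field. This is clear for $\lambda=0$, and otherwise follows from $T_k(\lambda u)=\lambda T_{k/\lambda}u$.
\end{proof}

\begin{definition}
An \emph{entropy solution} of \eqref{eq:N} is a strong solution of $u'+\BN u\ni0$, $u(0)=u_0$, in $L^1(\Omega,\nu)$.
\end{definition}

We conclude with the same abstract results as \cite{GM}. The semigroup generated by an $m$-completely accretive operator satisfies \eqref{eq:comp} below \cite{BC}. If the operator is densely defined in $L^1$, is homogeneous of degree zero and contains $(0,0)$, then its trajectories are the unique strong solutions, and they satisfy \eqref{eq:reg} \cite[Section 2 and Theorem 4.13]{HM}. By Theorem \ref{thm:B}, this applies to $\BN$.

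\begin{theorem}
For every $u_0\in L^1(\Omega,\nu)$ and $T>0$, problem \eqref{eq:N} has exactly one entropy solution. Any two entropy solutions satisfy
\begin{equation}\label{eq:comp}
\|(u_1(t)-u_2(t))^+\|_q\le\|(u_1(0)-u_2(0))^+\|_q,\qquad1\le q\le\infty.
\end{equation}
Moreover, for a.e.\ $t>0$,
\begin{equation}\label{eq:reg}
\|u'(t)\|_1\le\frac{2\|u_0\|_1}{t},\qquad\text{and}\qquad u'(t)\le\frac{u(t)}t\quad\text{if }u_0\ge0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:time}
In the May 2021 version of \cite{GM}, solutions are required to be $W^{1,1}$ in time up to $t=0$, and \eqref{eq:reg} is printed without the factor $2$. The abstract theorems invoked there give the statements above. Two examples in $\X=\R$ show that the stronger statements fail.

Let $\Omega=(0,e^{-2})$ and $u_0(x)=x^{-1/2}/|\log x|$, a decreasing function in $L^2(\Omega)$. For small $t$, the weak solution is $u(t)=\max\{b(t),\min\{u_0,a(t)\}\}$, where $\int(u_0-a(t))^+=\int(b(t)-u_0)^+=t$. Indeed, one takes $X$ continuous, zero at the endpoints, affine on the two flat pieces, and equal to $-1$ between them. If $a(t)=u_0(\xi(t))$, then $\|u'(t)\|_2\ge\xi(t)^{1/2}|a'(t)|$. Since $\xi^{1/2}|u_0'(\xi)|$ is not integrable at $0$, we have $u\notin W^{1,1}(0,T;L^2(\Omega))$.

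For $\Omega=(0,1)$ and $u_0=\chi_{(0,\alpha)}$, the solution equals $1-t/\alpha$ on $(0,\alpha)$ and $t/(1-\alpha)$ on $(\alpha,1)$ until $t=\alpha(1-\alpha)$. Up to that time $\|u'(t)\|_1=2$, so letting $\alpha\to0$ shows that the constant $2$ is optimal.
\end{remark}

\section{The Dirichlet Problem}\label{sec:D}

Let $f\in L^1(\partial\Omega,\sigma)$; this includes all $f\in L^1(\partial\Omega,\mathcal H)$. We turn to the problem
\begin{equation}\label{eq:D}
\left\{\begin{array}{ll}
u_t=\operatorname{div}\big(\frac{Du}{|Du|_\nu}\big)&\text{in }(0,T)\times\Omega,\\[4pt]
u=f&\text{on }(0,T)\times\partial\Omega,\\[4pt]
u(0)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
The energy is now the convex functional
\[
\TV_f(u)=|Du|_\nu(\Omega)+\int_{\partial\Omega}|T_\Omega u-f|\,d\sigma,\qquad u\in BV^2,
\]
extended by $+\infty$ to $L^2(\Omega,\nu)$. The next proposition is needed to apply the theory of maximal monotone operators. It plays no role in identifying the subdifferential.

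\begin{proposition}\label{prop:lsc}
The functional $\TV_f$ is lower semicontinuous on $L^2(\Omega,\nu)$.
\end{proposition}

\begin{proof}
For $w\in BV^2$, let $\overline w$ be its extension by zero to $\X$. We claim that $\overline w\in BV(\X)$ and
\begin{equation}\label{eq:jump}
N(w):=|D\overline w|_\nu(\partial\Omega)=\int_{\partial\Omega}|T_\Omega w|\,d\sigma.
\end{equation}
Extend a recovery sequence $g_n$ for $w$ to bounded Lipschitz functions on $\X$. By \eqref{eq:leibniz},
\[
|D(g_n\chi_\Omega)|_\nu(\X)\le\int_\Omega|dg_n|\,d\nu+\int_{\partial\Omega}|g_n|\,d\sigma.
\]
By Lemma \ref{lem:trace}, in the limit $|D\overline w|_\nu(\X)\le|Dw|_\nu(\Omega)+\int_{\partial\Omega}|T_\Omega w|\,d\sigma$. This proves that $\overline w\in BV(\X)$ and that ``$\le$'' holds in \eqref{eq:jump}.

Now $N$ is a seminorm, and $N(k)=k\sigma(\partial\Omega)$ for constants $k>0$. If $\psi\in\Lip(\X)$ and $|\psi|\le1$, then \eqref{eq:leibniz} and the inequality just proved give
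\[
N(w)\ge N(\psi w)\ge N(k)-N(k-\psi w)\ge\int_{\partial\Omega}\big(k-|k-\psi\,T_\Omega w|\big)\,d\sigma.
\]
The integrand is dominated by $|T_\Omega w|$ and tends to $\psi\,T_\Omega w$ as $k\to\infty$. Passing to the limit and taking the supremum over $\psi$, we obtain \eqref{eq:jump}.

Let $g\in\Lip(\X)$ have bounded support, and let $u^g=g+\overline{u-g}$ be the extension of $u\in L^2(\Omega,\nu)$ by $g$. Since $\nu(\partial\Omega)=0$, we have $|Dg|_\nu(\partial\Omega)=0$, and \eqref{eq:jump} yields
\[
|Du^g|_\nu(\X)=\TV_g(u)+|Dg|_\nu(\X\setminus\overline\Omega),
\]
both sides being infinite if $u\notin BV(\Omega)$. The left-hand side is lower semicontinuous in $u$, and hence so is $\TV_g$. Finally, $|\TV_f-\TV_g|\le\|f-g\|_{L^1(\partial\Omega,\sigma)}$ on the common domain $BV^2$, so $\TV_f$ is a uniform limit of such functionals.
\end{proof}

\begin{definition}
We write $(u,v)\in\Af$ if $u\in BV^2$, $v\in L^2(\Omega,\nu)$, and some $X\in\mathcal D_0^{\infty,2}(\Omega)$ with $\|X\|_\infty\le1$ satisfies
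\[
-\dv X=v,\qquad(X,Du)=|Du|_\nu,\qquad\ntr\in\sign(T_\Omega u-f)\quad\sigma\text{-a.e.}
\]
Here $\sign(0)=[-1,1]$.
\end{definition}

\begin{theorem}\label{thm:D}
We have $\partial\TV_f=\Af$. This operator is densely defined and $m$-completely accretive in $L^2(\Omega,\nu)$.
\end{theorem}

\begin{proof}
Suppose that $X\in\mathcal D_0^{\infty,2}(\Omega)$ has normal trace $h$, that $\|X\|_\infty\le1$ and $|h|\le1$, and that $-\dv X=v$. By Proposition \ref{prop:green}, for every $w\in BV^2$,
\begin{equation}\label{eq:cal}
\int_\Omega vw\,d\nu-\int_{\partial\Omega}hf\,d\sigma=\int_\Omega(X,Dw)+\int_{\partial\Omega}h\,(T_\Omega w-f)\,d\sigma\le\TV_f(w).
\end{equation}
Equality holds if and only if $(X,Dw)=|Dw|_\nu$ and $h\in\sign(T_\Omega w-f)$. If $(u,v)\in\Af$, we thus have equality at $w=u$, and subtracting it from \eqref{eq:cal} gives $v\in\partial\TV_f(u)$.

Conversely, let $v\in\partial\TV_f(u)$. Then, for a suitable constant $c$, the affine function $\ell(w)=\int_\Omega vw\,d\nu+c$ satisfies $\ell\le\TV_f$ and $\ell(u)=\TV_f(u)$. Since $T_\Omega(2u-w)-f=2(T_\Omega u-f)-(T_\Omega w-f)$, the triangle inequality also gives
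\[
-\ell(w)=\ell(2u-w)-2\ell(u)\le\TV_f(2u-w)-2\,\TV_f(u)\le\TV_f(w).
\]
So $|\ell|\le\TV_f$. Apply this to $w/t$, multiply by $|t|$, and use (F1). We obtain
\[
\bigg|\int_\Omega vw\,d\nu+tc\bigg|\le\|dw\|+\|T_\Omega w-tf\|_{L^1(\partial\Omega,\sigma)}
\]
for all $w\in W^{1,1}(\Omega)\cap L^2(\Omega,\nu)$ and $t\ne0$, and by continuity for $t=0$. Hence
\[
(dw,\ T_\Omega w-tf)\longmapsto\int_\Omega vw\,d\nu+tc
\]
is a well-defined linear functional of norm at most one on a subspace of $L^1(T^*\Omega)\times L^1(\partial\Omega,\sigma)$, equipped with the sum of the norms. By the Hahn--Banach theorem, there are $X\in L^\infty(T\Omega)$ and $h\in L^\infty(\partial\Omega,\sigma)$, each of norm at most one, such that for all such $w$ and $t$
\[
\int_\Omega vw\,d\nu+tc=\int_\Omega dw(X)\,d\nu+\int_{\partial\Omega}h\,(T_\Omega w-tf)\,d\sigma.
\]
Taking $t=0$ gives $-\dv X=v$ and $\ntr=h$. Taking $w=0$ gives $c=-\int_{\partial\Omega}hf\,d\sigma$. So the left-hand side of \eqref{eq:cal} is $\ell(w)$, and equality holds there at $w=u$. Therefore $(u,v)\in\Af$.

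By Proposition \ref{prop:lsc} and \cite[Chapter II]{Br}, the operator $\partial\TV_f$ is densely defined and $I+\partial\TV_f$ is onto. It remains to check \eqref{eq:CA}. Let $v_i\in\partial\TV_f(u_i)$, $p\in P_0$ and $z=p(u_1-u_2)$. Put $a_i=T_\Omega u_i-f$. Then $T_\Omega z=p(a_1-a_2)=\theta(a_1-a_2)$ for some function $0\le\theta\le1$, so
\[
|a_1-T_\Omega z|+|a_2+T_\Omega z|\le|a_1|+|a_2|.
\]
Add the subgradient inequalities tested with $u_1-z$ and $u_2+z$. By the last estimate and Lemma \ref{lem:BC},
\[
-\int_\Omega(v_1-v_2)z\,d\nu\le\TV_f(u_1-z)+\TV_f(u_2+z)-\TV_f(u_1)-\TV_f(u_2)\le0.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{weak solution} of \eqref{eq:D} is a strong solution of $u'+\Af u\ni0$, $u(0)=u_0$, in $L^2(\Omega,\nu)$.
\end{definition}

Theorem \ref{thm:D}, the Brezis--K\=omura theorem and the comparison principle for completely accretive operators give the final result.

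\begin{theorem}
For every $f\in L^1(\partial\Omega,\sigma)$, $u_0\in L^2(\Omega,\nu)$ and $T>0$, problem \eqref{eq:D} has exactly one weak solution. Any two weak solutions with the same boundary datum satisfy \eqref{eq:comp}.
\end{theorem}

\end{document}
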